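# A short proof of the existence of maximal rigid subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Santiago, Hayes, Hoff and Sinclair proved that if $Q\subseteq M$ is rigid for an s-malleable deformation of $M\subseteq\widetilde M$, and $Q'\cap\widetilde M\subseteq M$, then $Q$ lies in a unique maximal rigid subalgebra. We give a self-contained proof of about one page, which includes their quantitative and semifinite statements. The symmetry of the deformation, restricted to the intertwiners of $Q$, is left multiplication by a single operator. This operator implements the deformation on all rigid subalgebras containing $Q$ at once. The argument also lowers the constant $24$ in their estimate to $2\sqrt2$, which we show is optimal.

## 1. Introduction

### Setting

Let $\widetilde M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let $M\subseteq\widetilde M$ be a von Neumann subalgebra. An *s-malleable deformation*, in the sense of Popa [5, 6], consists of a continuous one-parameter group $(\alpha_t)_{t\in\mathbb R}$ of trace-preserving automorphisms of $\widetilde M$ and a trace-preserving automorphism $\beta$ such that
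$$\beta|_M=\mathrm{id},\qquad \beta^2=\mathrm{id},\qquad \beta\alpha_t=\alpha_{-t}\beta .$$

Fix such a deformation and a projection $p\in M$ with $\tau(p)<\infty$. From now on, a *subalgebra* means a von Neumann subalgebra of $pMp$ with unit $p$. The main case is that $\tau$ is a state and $p=1$. For a subalgebra $N$, put
$$\varepsilon_t(N)=\sup\{\|\alpha_t(x)-x\|_2 : x\in N,\ \|x\|\le1\}.$$
We call $N$ *rigid* if $\varepsilon_t(N)\to0$ as $t\to0$.

### Previous results

The main theorem of de Santiago, Hayes, Hoff and Sinclair [1] has a qualitative and a quantitative form.

**(A)** Every rigid subalgebra $Q$ with $Q'\cap p\widetilde Mp\subseteq M$ is contained in a unique maximal rigid subalgebra. This algebra, the *rigid envelope* of $Q$, contains every rigid subalgebra that contains $Q$.

**(B)** If $Q_1,Q_2$ are rigid and $(Q_1\cap Q_2)'\cap p\widetilde Mp\subseteq M$, then $\varepsilon_{2t}(Q_1\vee Q_2)\le24\,\varepsilon_t(Q_1)$ for all $t$.

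These are Theorems 1.2 and 1.3 of [1], in the semifinite forms given there as Corollary 3.7 and Theorem 3.5. For recent applications, see [3, 4].

The simplest earlier proof I know is the one in [1], which already incorporates a substantial simplification due to Vaes. For $p=1$ it has four stages.

1. Following Popa, one implements $\alpha_t$ on a rigid algebra by partial isometries with prescribed supports. This takes averaging, polar decomposition, a matching of supports, a product of translates, and exhaustion by a maximal orthogonal family [1, Proposition 3.3].
2. One averages again, estimates the polar part of the average, and uses stage 1 to complete it to a unitary close to $1$ [1, Proposition 3.4].
3. The unitaries for $Q_1$ and $Q_2$ differ by a unitary of $M$, so they conjugate $\alpha_t(Q_1\vee Q_2)$ into $M$. Popa's transversality inequality [7, Lemma 2.1] then gives (B).
4. By (B), the rigid algebras containing $Q$ form a directed set with a uniform bound. Passing to their union and using Kaplansky's density theorem gives (A).

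### What is new

We prove the following statement directly.

**Theorem 1.** *Let $Q$ be a rigid subalgebra with $Q'\cap p\widetilde Mp\subseteq M$. Let $P$ be the subalgebra generated by all rigid subalgebras that contain $Q$. Then*
$$\varepsilon_{2t}(P)\le4\,\varepsilon_t(Q)\qquad\text{for all }t\in\mathbb R .$$

In particular, $P$ is rigid. It is therefore the largest rigid subalgebra containing $Q$, which proves (A). Taking $Q=Q_1\cap Q_2$ proves (B), since
$$\varepsilon_{2t}(Q_1\vee Q_2)\le\varepsilon_{2t}(P)\le4\,\varepsilon_t(Q_1\cap Q_2)\le4\,\varepsilon_t(Q_1).$$

The new step is to define, from $Q$ and $t$ alone, one operator $w$ that implements $\alpha_{2t}$ on every rigid algebra containing $Q$. We define $w$ on all intertwiners simultaneously, so no intertwiner has to be turned into a partial isometry or enlarged to a unitary. Since the same $w$ works for every algebra, we need neither the transversality inequality nor separate arguments for finite joins and increasing unions.

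Two ideas of Popa [5] remain, and both are proved below: averaging produces an intertwiner, and the symmetry doubles its time parameter. The relative commutant hypothesis enters through products $a^*b$ of intertwiners, as it does in the arguments of Popa and Vaes. Building an isometry from an equality of inner products is a classical device, familiar from Douglas's lemma [2].

Section 2 contains the whole proof and uses only textbook facts about von Neumann algebras. Section 3, which is not needed for (A) or (B), shows that the best constant is $2\sqrt2$.

## 2. The proof

Let $Q$ be as in Theorem 1. For a subalgebra $N$ and $t\in\mathbb R$, define the space of intertwiners
$$I_t(N)=\{a\in p\widetilde M\alpha_t(p) : xa=a\alpha_t(x)\text{ for all }x\in N\}.$$
If $N\supseteq Q$, then $I_t(N)\subseteq I_t(Q)$.

The automorphism $\beta_t=\alpha_{2t}\beta$ agrees with $\alpha_{2t}$ on $M$ and fixes $\alpha_t(M)$ pointwise. Applying it to the intertwining relation gives
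$$\alpha_{2t}(x)\,\beta_t(b)=\beta_t(b)\,\alpha_t(x)\qquad(x\in N,\ b\in I_t(N)).\tag{1}$$
If $a,b\in I_t(Q)$, then $a^*b$ commutes with $\alpha_t(Q)$, so it lies in $\alpha_t(Q'\cap p\widetilde Mp)\subseteq\alpha_t(M)$. Hence
$$\beta_t(a)^*\beta_t(b)=a^*b\qquad(a,b\in I_t(Q)).\tag{2}$$

**Lemma 2.** *For every subalgebra $N$ and every $t$, there is $a\in I_t(N)$ with $\|p-a\|_2\le\varepsilon_t(N)$.*

*Proof.* Let $C$ be the closed convex hull in $L^2(\widetilde M)$ of $\{u\alpha_t(u^*):u\in\mathcal U(N)\}$. It lies in the unit ball of $p\widetilde M\alpha_t(p)$. Its unique element $a$ of least $2$-norm is fixed by the norm-preserving maps $c\mapsto uc\,\alpha_t(u^*)$ of $C$. Since unitaries span $N$, we get $a\in I_t(N)$. As $p-u\alpha_t(u^*)=u(u^*-\alpha_t(u^*))$, every element of $C$ is within $\varepsilon_t(N)$ of $p$. ∎

**Lemma 3.** *Let $N\supseteq Q$ be rigid and let $t\in\mathbb R$. If $y\in\widetilde Mp$ and $yI_t(N)=0$, then $y=0$.*

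*Proof.* Let $s=t/2$ and $b\in I_s(N)$. By the adjoint of (1),
$$x\,b\beta_s(b)^*=b\,\alpha_s(x)\,\beta_s(b)^*=b\beta_s(b)^*\,\alpha_t(x)\qquad(x\in N),$$
so $b\beta_s(b)^*\in I_t(N)$. By (2), $ybb^*b=yb\beta_s(b)^*\beta_s(b)=0$. The range of $bb^*b$ is dense in that of $b$, so $yb=0$.

Thus $yI_{t/2}(N)=0$, and by induction $yI_{t/2^n}(N)=0$ for all $n$. With $a_n\in I_{t/2^n}(N)$ given by Lemma 2,
$$\|y\|_2=\|y(p-a_n)\|_2\le\|y\|\,\varepsilon_{t/2^n}(N)\longrightarrow0 .\qquad∎$$

**Proof of Theorem 1.** Fix $t$, and let $\widetilde M$ act on $H=L^2(\widetilde M)$.

*Definition of $w$.* By (2), the map
$$\sum_i a_i\xi_i\longmapsto\sum_i\beta_t(a_i)\xi_i\qquad(a_i\in I_t(Q),\ \xi_i\in H)$$
preserves inner products. It therefore defines an isometry on the closed span of $I_t(Q)H$. Extend it by zero on the orthogonal complement. The resulting partial isometry $w$ commutes with $\widetilde M'$, so $w\in\widetilde M$. By construction, $w=\alpha_{2t}(p)wp$ and
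$$wa=\beta_t(a),\qquad w^*\beta_t(a)=a\qquad(a\in I_t(Q)).\tag{3}$$

*The operator $w$ implements $\alpha_{2t}$ on $P$.* Let $N\supseteq Q$ be rigid and let $x\in N$. For every $b\in I_t(N)$, equations (3) and (1) give
$$\big(wx-\alpha_{2t}(x)w\big)\,b=\beta_t(b)\alpha_t(x)-\alpha_{2t}(x)\beta_t(b)=0 .$$
By Lemma 3,
$$wx=\alpha_{2t}(x)\,w.\tag{4}$$
The elements $x\in pMp$ that satisfy (4) form an ultraweakly closed algebra. It contains every rigid $N\supseteq Q$, so it contains $P$.

*The estimate.* Take $a\in I_t(Q)$ from Lemma 2. By (3),
$$w-\alpha_{2t}(p)=w(p-a)-\beta_t(p-a),\qquad w^*-p=w^*\beta_t(p-a)-(p-a).$$
Both elements therefore have $2$-norm at most $2\|p-a\|_2$. For $x\in P$ with $\|x\|\le1$, equation (4) now gives
$$\|\alpha_{2t}(x)-x\|_2=\big\|(w-p)x-\alpha_{2t}(x)\big(w-\alpha_{2t}(p)\big)\big\|_2\le4\|p-a\|_2 .\tag{5}$$
Since $\|p-a\|_2\le\varepsilon_t(Q)$, the theorem follows. ∎

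## 3. Two by-products

### A formula for the rigid envelope

Write $w_t$ for the operator $w$ constructed at time $t$.

**Corollary 4.** *We have $w_t^*w_t=p$ and $w_tw_t^*=\alpha_{2t}(p)$, and*
$$P=\{x\in pMp:\ \alpha_{2t}(x)=w_txw_t^*\text{ for all }t\in\mathbb R\}.$$

*Proof.* By (3), $(p-w_t^*w_t)I_t(Q)=0$, so $w_t^*w_t=p$ by Lemma 3. The projections $w_tw_t^*\le\alpha_{2t}(p)$ then have the same finite trace, so they are equal. Consequently the displayed set is a von Neumann subalgebra, and it consists of the elements that satisfy (4) for all $t$. It contains $P$, and the computation (5) shows that it is rigid. Hence it equals $P$. ∎

### The optimal constant

**Proposition 5.** *Theorem 1 and statement (B) hold with the constant $2\sqrt2$. Neither holds with a smaller constant, even when $\tau$ is a state and $p=1$.*

*Proof.* For the upper bound, by (5) it suffices to show that the element $a$ constructed in Lemma 2 satisfies $\|p-a\|_2\le\varepsilon_t(N)/\sqrt2$. For $u\in\mathcal U(N)$ we have $a^*u=\alpha_t(u)a^*$, so $\tau(a^*u\alpha_t(u^*))=\tau(a^*)$. Hence $\tau(a^*c)=\tau(a^*)$ for all $c\in C$. Taking $c=a$ gives $\|a\|_2^2=\tau(a^*)=\tau(a)$. Therefore
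$$\|p-a\|_2^2=\tau(p)-\tau(a)\le\sup_{u\in\mathcal U(N)}\big(\tau(p)-\operatorname{Re}\tau(u\alpha_t(u^*))\big)=\tfrac12\sup_{u\in\mathcal U(N)}\|u-\alpha_t(u)\|_2^2\le\tfrac12\,\varepsilon_t(N)^2 .$$

For optimality, let $G=\langle g,h\mid h^2=1\rangle$, and regard its elements as unitaries in $A=L(G)$. Put $Q=L(\langle g\rangle)$. Every element of $G\setminus\langle g\rangle$ has infinitely many conjugates under $\langle g\rangle$, so $Q'\cap A=Q$.

The assignment $g\mapsto g$, $h\mapsto-h$ defines a trace-preserving automorphism of $A$ of order two. Form the tracial crossed product
$$\widetilde M=A\rtimes\mathbb Z/2\mathbb Z=A+Az,$$
where $z$ is a self-adjoint unitary with $zg=gz$ and $zh=-hz$. Put
$$M=Q+Qz,\qquad\alpha_t=\operatorname{Ad}(e^{ith}),\qquad\beta=\operatorname{Ad}(z).$$
This is an s-malleable deformation, and $Q'\cap\widetilde M=M$. Since $h$ is bounded, $M$ is rigid, so $P=M$.

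We have $e^{ith}=\cos t+ih\sin t$, and the group elements $hg^n$ and $g^mh$, for $n,m\ne0$, are all distinct. So for $x\in Q$,
$$\|\alpha_t(x)-x\|_2=|\sin t|\,\|hx-xh\|_2=\sqrt2\,|\sin t|\,\|x-\tau(x)1\|_2 .$$
Thus $\varepsilon_t(Q)=\sqrt2\,|\sin t|$. On the other hand, $\alpha_{2t}(z)=e^{4ith}z$, so
$$\varepsilon_{2t}(M)\ge\|e^{4ith}-1\|_2=2|\sin2t|=2\sqrt2\,|\cos t|\;\varepsilon_t(Q).$$
Letting $t\to0$ shows that no constant below $2\sqrt2$ works in Theorem 1. Taking $Q_1=Q$ and $Q_2=M$ shows the same for (B). ∎
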